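\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\gr}{\operatorname{gr}}
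\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\map}{\dashrightarrow}

\title{\LARGE\sc The largest families of homaloidal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciliberto, Russo and Simis proved that $\p^r$, $r\geq 3$, contains irreducible homaloidal hypersurfaces of every large degree $d$. We determine how many there are. For every $r\geq 3$ and all large $d$, we compute the exact dimension of the locus of homaloidal hypersurfaces and give equations for its components of maximal dimension. With $m=\lfloor (r-1)/2\rfloor$, this dimension is asymptotic to $2d^m/m!$ for odd $r$ and to $4d^m/m!$ for even $r$. We also show that all projective degrees of a birational polar map, including the degree of its inverse, are $O(d^m)$.
\end{abstract}

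\section*{Introduction}

A complex form $f$ of degree $d$ in $r+1$ variables, or the hypersurface $V(f)\subset\p^r$, is \emph{homaloidal} if the partial derivatives of $f$ define a birational map $\phi_f$ of $\p^r$. Dolgachev \cite{Do} showed that there are only three reduced homaloidal plane curves. Ciliberto, Russo and Simis discovered that the picture changes for $r\geq3$: there are irreducible homaloidal hypersurfaces of every degree $d\geq 2r-3$ \cite[Theorem 3.13]{CRS}. The restriction on the degree was later removed, by Fassarella and Medeiros \cite{FM} with reducible examples and by Huh \cite{Hu1} with irreducible ones. Equations for some of the surfaces of \cite{CRS} are given in \cite{DS}. In the opposite direction, Huh \cite{Hu2} proved that for $r,d\geq3$ the singularities of a homaloidal hypersurface cannot be isolated; see \cite{ST} for one--dimensional singular loci.

Existence being settled, one would like to know the size of the constructible set $\cH_{r,d}$ of all homaloidal hypersurfaces of degree $d$ in $\p^r$, and what most of its members look like. The hypersurfaces of \cite[Theorem 3.13]{CRS} are dual to rational scroll surfaces, so they depend on $O(d)$ parameters, inside a projective space of dimension about $d^r/r!$.

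We answer both questions for every $r\geq3$ and all large $d$. Put $m=\lfloor (r-1)/2\rfloor$ and $N_j=\binom{j+m}{m}$. Our main result, Theorem \ref{main}, says that for $d\geq d_0(r)$
\begin{equation}\tag{$*$}\label{formula}
\dim\cH_{r,d}=
\begin{cases}
N_d+N_{d-2}+2(m+1)^2-2 & \text{if } r=2m+1,\\
N_d+N_{d-1}+2N_{d-2}+2(m+1)(m+2)-2 & \text{if } r=2m+2.
\end{cases}
\end{equation}
For $r\neq4$ exactly one component has this dimension. Its general member is irreducible. In suitable coordinates, with $y=(y_0,\dots,y_m)$ and $Q=u_0y_0+\dots+u_my_m$, it has equation
$$p(y)Q+h(y)=0\qquad\text{or}\qquad q(y)z^2+s(y)z+p(y)Q+h(y)=0,$$
according as $r$ is odd or even. For $r=4$ there are exactly $\lfloor d/2\rfloor$ components of maximal dimension. We do not estimate $d_0(r)$, but some lower bound on $d$ is necessary (Remark \ref{small}).

The examples are elementary, and the work lies in showing that there is nothing larger. The central step is Theorem \ref{degrees}, which holds in every degree: the projective degrees of a birational polar map are at most $C(r)d^m$. In particular this bounds the degree of $\phi_f^{-1}$. For an arbitrary Cremona transformation of degree $d-1$ the corresponding bound is $(d-1)^{r-1}$.

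The paper is organized as follows.

The first section fixes the notation and collects facts about logarithmic forms and families of hypersurfaces. The second constructs the extremal families. For $r=3$ they consist of the scrolls of \cite{CRS}, and we check birationality by slicing with linear spaces, as in \cite[Section 3.1]{CRS}.

The third section studies the affine lines along which a form is constant. This is where the number $m$ appears.

In the fourth section we bound the projective degrees. The idea that homaloidal forms have simple Fourier transforms goes back to Etingof, Kazhdan and Polishchuk \cite{EKP}. We use a formal stationary phase expansion. Hodge theory shows that, for a large space of functions, this expansion stops after a bounded number of terms. The functions then satisfy differential equations of bounded order, whose symbols are governed by the lines of the third section.

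In the fifth section we show that a homaloidal hypersurface with many deformations gives rise to a fibration of $\p^r$ by cones. The fibration is obtained by the differentiation method of Ein, K\"uchle and Lazarsfeld \cite{EKL}, in the spirit of \cite{HK} and \cite{AI}. In the last section we count parameters and prove the main theorem.

\section{The polar map and the Jacobian ideal}

\subsection{Generalities}

We work over $\C$ and fix $r\geq3$. Set $n=r+1$, $m=\lfloor(r-1)/2\rfloor$ and $S=\C[x_0,\dots,x_r]$. The letter $C$ stands for positive constants depending only on $r$. The word \emph{bounded}, the symbol $O(\cdot)$ and the phrase \emph{$d$ large} refer to such constants. We put $N_j=\binom{j+m}{m}$ for $j\geq0$ and $N_j=0$ for $j<0$; this is a convex function of $j$. The affine cone over a projective variety $F$ is denoted by $\hat F$.

Let $f\in S_d$ be reduced, $d\geq2$, with partial derivatives $f_i$, and let $U=\p^r\setminus V(f)$. The map $\xi=(f_0/f,\dots,f_r/f)$ is homogeneous of degree $-1$, and it is a birational map of $\C^n$ exactly when $f$ is homaloidal. Let $g=g_x$ be the Hessian of $\log f$ at $x\in\C^n$, viewed as a bilinear form. Then
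$$g(u,\cdot)=\partial_u\xi,\qquad g(x,\cdot)=-\xi,\qquad g(x,x)=-d.$$
The symbol $\perp$ always refers to $g$. If $f$ is homaloidal and $x$ is general, $g$ is non--degenerate on $\C^n$ and on the $r$--dimensional space $x^\perp=\ker\xi(x)$.

Choose a birational morphism $Y\to\p^r$, with $Y$ smooth and projective, which is an isomorphism over $U$, resolves $\phi_f$, and is such that $D=Y\setminus U$ has simple normal crossings. Let $H$ and $H'$ be the pull--backs of the hyperplane classes of the source and the target of $\phi_f$. The \emph{projective degrees} of $\phi_f$ are $d_i=H^{r-i}H'^i$. For $A=H+H'$ one has $A^r=\sum\binom ri d_i$.

We identify $H^0(Y,A)$ with the space $\cA\subset S_d$ of forms that are integral over the Jacobian ideal sheaf of $f$. It contains the $x_if_j$, so $|A|$ is free and embeds $U$. For a subvariety $F$ meeting $U$, let $\deg_AF$ be the $A$--degree of its strict transform. Then:
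\begin{equation}\label{multdeg}
\text{if $w\in\cA$ has multiplicity $>\deg_AF$ at a point of $F\cap U$, then $w|_F=0$.}
\end{equation}

We shall use the following known results. By Dimca and Papadima \cite[Theorem 1 and Corollary 2]{DP}, $U$ is obtained up to homotopy from a general hyperplane section by attaching $d_r$ cells of dimension $r$, and a form is homaloidal if and only if its radical is. By \cite[Theorem 4]{Do}, the reduced homaloidal plane curves are the smooth conic, the triangle, and the smooth conic with a tangent line. Finally, in a finite dimensional linear system on an irreducible variety, the multiplicities at a general point form an interval $0,1,\dots,k$, as one sees by differentiating with respect to the point.

\subsection{Logarithmic forms}

Let $\hat Y\to Y$ be the pull--back of the $\C^*$--bundle $\C^n\setminus\{0\}\to\p^r$. Let $\cE^p(j)$ be the sheaf on $Y$ of $p$--forms on $\hat Y$ which are homogeneous of degree $j$ and have logarithmic poles over $D$. Thus $\cE^p(j)=\wedge^p\cE^1(0)\otimes\cO(jH)$, and this is an extension of $\Omega^{p-1}_Y(\log D)(jH)$ by $\Omega^p_Y(\log D)(jH)$.

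\begin{Lemma}\label{hodge}
\begin{itemize}
\item[{\rm (i)}] $H^q(Y,\cE^p(j))=0$ for $p+q>n$ and $j\geq0$.
\item[{\rm (ii)}] For a general linear form $\ell$, the section $\dd\ell$ of $\cE^1(1)$ vanishes nowhere. Let $\cZ^p\subset\cE^p(0)$ be the kernel of $\dd\ell\wedge$. If $f$ is homaloidal, then $\bigoplus_{p,q}H^q(Y,\cZ^p)$ is one--dimensional and is concentrated in $p+q=n$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) We claim that $H^q(\Omega^p_Y(\log D)\otimes L)=0$ for $p+q>\dim Y$, whenever $L$ is a free line bundle and $Y\setminus D$ is affine. For trivial $L$ this follows from the degeneration of the logarithmic Hodge spectral sequence \cite{De}. Otherwise take a general $Z\in|L|$ and use
$$0\to\Omega^p_Y(\log(D+Z))\to\Omega^p_Y(\log D)(Z)\to\Omega^p_Z(\log D|_Z)(Z)\to0 .$$
The trivial case applies on the left, and induction on the dimension on the right.

(ii) Represent $H$ by $\{\ell=0\}$, which is transversal to $D$. Where $x_0\neq0$, write $\ell=x_0z$. Then $\dd\ell=x_0(\dd z+z\,\dd\log x_0)$ has no zeros, and this expression shows that
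$$\cZ^p=\dd\log\ell\wedge\Omega_Y^{p-1}(\log(D+H))(-H).$$
The complex $\Omega_Y^\bullet(\log(D+H))(-H)$ computes $H^*(U,U\cap H)$, and its Hodge spectral sequence degenerates at $E_1$ \cite[Theorem 3.2]{EV}. Now apply \cite{DP}.
\end{proof}

The next lemma is proved as in \cite{FP} and \cite[Section 4]{FM}.

\begin{Lemma}\label{euler}
Let $W$ be an irreducible projective variety of dimension $k$, and $h$ a form of degree $e>0$ such that $W_h=W\setminus V(h)$ is smooth and non--empty. For a general linear form $\ell$, the function $h/\ell^e$ has exactly $(-1)^k\chi(W_h\setminus V(\ell))$ critical points on $W_h\setminus V(\ell)$.
\end{Lemma}

\begin{proof}
On a log resolution, $\dd\log(h/\ell^e)$ has non--zero residue along every boundary component. As a section of the logarithmic cotangent bundle it therefore has no zeros on the boundary. Its other zeros are simple by generic smoothness. Their number is the top Chern class of that bundle, which is the signed Euler characteristic.
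\end{proof}

\subsection{Families of hypersurfaces}

The following form of generic equisingularity goes back to Teissier \cite{Te}. It holds in any number of variables.

\begin{Lemma}\label{tangent}
Let $\cF\subset S_d$ be an irreducible family of reduced forms and $f\in\cF$ a general member. Then $T_f\cF\subset\cA$.
\end{Lemma}

\begin{proof}
Take the normalized blowup of $\C^n\times\cF$ along the ideal $J$ generated by the $f_i$. After shrinking $\cF$, every exceptional divisor $E$ dominates $\cF$. At a general point of $E$, a vector field $\partial$ on $\cF$ lifts to a field $\theta$ tangent to $E$. We have $\theta f=\partial f+\sum\theta(x_i)f_i$ and $\ord_E\theta f\geq\ord_Ef\geq\ord_EJ$. Hence $\ord_E\partial f\geq\ord_EJ$ for all $E$, so $\partial f$ is integral over $J$. Restrict to a fibre over $\cF$.
\end{proof}

Let $B$ be an irreducible projective variety of dimension $m$. By a \emph{congruence} on $B$ we mean a rational map $b\mapsto L_b$ to the Grassmannian of $m$--dimensional subspaces of $\C^{n'}$, $m<n'\leq n$, such that a general linear form vanishes on $L_b$ for exactly one $b$. Its \emph{degree} is the degree of the proper transform on $B$ of a general Pl\"ucker hyperplane.

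\begin{Lemma}\label{congr}
The congruences of degree at most $l$ on a given $B$ depend on at most $Cl^{m-1}$ parameters.
\end{Lemma}

\begin{proof}
We first prove the same bound for unirational hypersurfaces of degree at most $l$ in $\p^m$. We may assume $m\geq2$. Let $V(h)$ be a general member of a family and $w$ a tangent vector. The residues of the forms $h_i\,\dd x/h$ are regular on a desingularization of $V(h)$. By Lemma \ref{tangent} so is that of $w\,\dd x/h$; that is, $w$ is an adjoint form. Let $e$ be a general form of degree $m+1$. Modulo $e$, forms of degree $\deg h$ depend on at most $Cl^{m-1}$ parameters. If the family were larger, some $w\neq0$ would be divisible by $e$. Then $w/e$ would be an adjoint of degree $\deg h-m-1$, so $V(h)$ would have positive geometric genus, which is impossible.

Now let $L$ be a congruence and $\Xi$ a general $m$--dimensional space of linear forms. The Pl\"ucker coordinate attached to $\Xi$ vanishes on the divisor of those $b$ for which a non--zero element of $\Xi$ vanishes on $L_b$. By Kleiman's transversality theorem, this divisor is the image of $\p(\Xi)$ under the rational map sending a linear form to its point $b$. So it is unirational, and so is its image under a fixed finite linear projection $B\to\p^m$. Hence these divisors depend on at most $Cl^{m-1}$ parameters. In a general basis they determine the Pl\"ucker coordinates of $L$ up to constant factors.
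\end{proof}

\section{Large families of homaloidal hypersurfaces}

Let $d\geq4$, $y=(y_0,\dots,y_m)$, $u=(u_0,\dots,u_m)$ and $Q=\sum u_iy_i$. For $r=2m+1$ consider the forms of degree $d$
\begin{equation}\label{odd}
f=p(y)Q+h(y).
\end{equation}
For $r=2m+2$ there is one more variable $z$. For $0\leq k\leq d/2-1$ consider the forms of degree $d$
\begin{equation}\label{even}
f=q(y)\bigl(a(y)z+c(y)Q\bigr)^2+s(y)z+p(y)Q+h(y),\qquad \deg a=k,
\end{equation}
where $c=0$ if $k=0$. Let $\cM$, respectively $\cM_k$, be the closure in $\p(S_d)$ of the set of all projective transforms of these forms. Put
$$\psi(k)=N_k+N_{k-1}+N_{d-2-2k}-1.$$

\begin{Proposition}\label{examples}
A general form \eqref{odd} or \eqref{even} is irreducible and homaloidal, and its singular locus is $\{y=0\}$. The varieties $\cM$ and $\cM_k$ are irreducible, and
\begin{align*}
\dim\cM&=N_d+N_{d-2}+2(m+1)^2-2,\\
\dim\cM_k&=N_d+N_{d-1}+N_{d-2}+\psi(k)+2(m+1)(m+2)-2 .
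\end{align*}
\end{Proposition}

\begin{proof}
Write $f=P(Q,z,y)$, omitting $z$ in the odd case. We recover a general point from its image under $\xi$. The derivatives $\partial_u\log f=(P_Q/f)\,y$ determine $y$ up to a factor, say $y=tb$. Put $w=\sum u_ib_i$ and $\bar f(t,w,z)=P(tw,z,tb)$. With all coefficients evaluated at $b$,
$$\bar f=t^{d-1}(pw+ht)\qquad\text{or}\qquad \bar f=t^{d-2}\bigl(q(az+cw)^2+t(sz+pw+ht)\bigr).$$
The support of $\bar f$ is a pair of points, or a smooth conic with a tangent line. So $\bar f$ is homaloidal. Its logarithmic gradient is obtained by restricting $\xi$ to $\{y\in\C b\}$, so $\xi$ determines $t,w,z$. Then $\partial_yf=P_Q\,u+P_y$ determines $u$.

The form $f$ is irreducible over $\C(y)$ and primitive, hence irreducible. Its singular locus is found by varying $h$ and applying Bertini's theorem.

Thus $f$ determines the subspace $\Sigma=\{y=0\}\subset\C^n$, which depends on $(m+1)(r-m)$ parameters. Fix $\Sigma$ and a complement. In the odd case $f$ determines $Q$ up to a factor, which accounts for $(m+1)^2-1$ parameters, and then $p$ and $h$. In the even case $f$ determines the pencil $\langle z,Q\rangle$ of linear forms on $\Sigma$ as a function of $y$. This accounts for $(m+1)+(m+1)^2-1$ parameters. Then $f$ determines $s,p,h$ and the term $q(az+cQ)^2$, which depends on $\psi(k)$ parameters. Add up and subtract $1$.
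\end{proof}

Note that $\psi$ is convex and $\psi(0)=N_{d-2}$. It is constant if $m=1$. If $m\geq2$, its value at the largest $k$ is asymptotic to $2^{1-m}d^m/m!$. Therefore
\begin{equation}\label{psi}
\psi(k)=N_{d-2}\ \text{ if } m=1,\qquad \psi(k)<N_{d-2}\ \text{ if $m\geq2$, $k\geq1$ and $d$ is large.}
\end{equation}

\section{Lines along which a form is constant}

From now on $f$ is reduced and homaloidal. Let $K=\C(x)$, let $\delta$ be the derivation $\sum v_i\,\partial/\partial x_i$ of $K[v]$, and consider the polars $\Phi_j=\delta^jf$, $j\geq1$. Their common zeros form the cone
$$\Gamma=\{v\in\bar K^n:\ f(x+tv)=f(x)\text{ for all }t\}.$$
We write $\Gamma_x$ for the analogous cone at a general point $x\in\C^n$. Every $v\in\Gamma$ satisfies $g(x,v)=g(v,v)=0$.

The first lemma is a weak form of a result of Landsberg \cite{La}. We prove it by a device familiar from zero estimates.

\begin{Lemma}\label{few}
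There is a bounded $j_0$ such that $\Gamma$ is the zero set of $\Phi_1,\dots,\Phi_{j_0}$.
\end{Lemma}

\begin{proof}
Let $I_j=(\Phi_1,\dots,\Phi_j)$. By the effective Nullstellensatz \cite{Ko}, $(\sqrt{I_j})^e\subset I_j$ for some $e=e(n,j)$. Suppose that a minimal prime $\mathfrak p$ of $I_j$ contains $I_{j+e}$. Given $a\in\mathfrak p$, choose $c\notin\mathfrak p$ with $ca\in\sqrt{I_j}$. Then $\delta^e((ca)^e)$ lies in $I_{j+e}\subset\mathfrak p$ and is congruent to $e!\,(c\,\delta a)^e$ modulo $\mathfrak p$. So $\mathfrak p$ is stable under $\delta$ and contains all the $\Phi_i$. Hence passing from $j$ to $j+e$ lowers the largest dimension of a component of $V(I_j)$ not contained in $\Gamma$. Repeat $n$ times.
\end{proof}

The next lemma is responsible for the value of $m$ in even dimension.

\begin{Lemma}\label{thimble}
Let $r=2k$. Suppose that, for general $x$, the cone $\Gamma_x$ contains exactly $e$ linear subspaces of dimension $k$, where $0<e<\infty$. Then $d\leq e$.
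\end{Lemma}

\begin{proof}
Near a general point $x^0$ with $f(x^0)=1$, choose one of these subspaces $E_x$ holomorphically, and put $\Pi_x=\C x+E_x$. For $x'\in\Pi_x$ close to $x$ we have $E_x\subset\Gamma_{x'}$, hence $E_{x'}=E_x$. So the $\Pi_x$ are the leaves of a local foliation, and the Zariski closure $B$ of the set of flags $E_x\subset\Pi_x$ has dimension $k$. The tautological map $\p(\Pi)\to\p^r$ over $B$ has degree at most $e$, and $f$ vanishes to order $d$ along the divisor $\p(E)$. If this divisor is not contracted, its ramification index is $d$, because $f$ is reduced. Then $d\leq e$.

Suppose that $\p(E)$ is contracted. Let $\ell=\xi(x^0)/d$, so that $\ell(x^0)=1$. Near the corresponding point of $B$, choose a frame $\epsilon_1,\dots,\epsilon_k$ of $E$ and a section $\epsilon_0$ of $\Pi$ through $x^0$ with $f(\epsilon_0)=1$. Differentiating $\xi\cdot\epsilon_j=0$ shows that the functions $b_j=\ell(\epsilon_j)$ have differentials $-g(\epsilon_j,\cdot)/d$ at $x^0$. So they are local coordinates on $B$. Differentiating $f(\epsilon_0)=1$ gives $\ell(\epsilon_0)=1+\sum b_jc_j(b)$ with $c_j(0)=0$. Replacing $\epsilon_0$ by $\epsilon_0-\sum c_j\epsilon_j$, we get $\ell(\epsilon_0)=1$.

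For small $b$ and arbitrary $u\in\C^k$ put
$$\Psi(b,u)=(1-b\cdot u)\,\epsilon_0(b)+\sum u_j\epsilon_j(b).$$
This map takes values in the affine space $\{\ell=1\}$, it is a local isomorphism at the origin, and $f\circ\Psi=(1-b\cdot u)^d$. Let $\omega$ be a constant non--zero $r$--form on $\{\ell=1\}$. For an integer $s\geq0$ write $f^s\omega=\dd\eta_s$, with $\eta_s$ a polynomial $(r-1)$--form. As $\p(E)$ is contracted, $\Psi^*\eta_s$ restricts to zero on the hypersurface $b\cdot u=1$. This hypersurface contains the boundary of the real ball $\{u=\bar b/\varepsilon^2,\ |b|\leq\varepsilon\}$. By Stokes' theorem,
$$\int_{|b|\leq\varepsilon}\bigl(1-|b|^2/\varepsilon^2\bigr)^{ds}J(b)\,\dd{\rm vol}=0\qquad\text{for all }s,$$
where $J$ is continuous, independent of $s$, and $J(0)\neq0$. This fails for large $s$.
\end{proof}

\begin{Corollary}\label{dimm}
$\dim(\Gamma\cap\Gamma^\perp)\leq m$.
\end{Corollary}

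\begin{proof}
The span $E$ of $\Gamma\cap\Gamma^\perp$ is isotropic in $x^\perp$, so $\dim E\leq r/2$. If the assertion fails, then $r$ is even and $\Gamma\cap\Gamma^\perp=E$ has dimension $r/2$. But then $E\subset\Gamma\subset E^\perp\cap x^\perp=E$, and Lemma \ref{thimble} gives $d\leq1$.
\end{proof}

\begin{Lemma}\label{valuation}
Let $0\neq v\in\bar K^n$, and let $\nu(u)=\deg_tu(x+tv)$ for $u\in K$. Then $\nu(\partial u/\partial x_i)\leq\nu(u)+r$. Moreover, there is a non--empty affine open set of $Y$ on which every section $u\,\dd x$ of $\cE^n(j)$, $j\geq0$, satisfies $\nu(u)\leq j$.
\end{Lemma}

\begin{proof}
Say $v_0\neq0$. Suppose that $u\,\dd x=\dd\log u_1\wedge\dots\wedge\dd\log u_n$. Pull back by $(t,x)\mapsto x+tv$ and take the coefficient of $\dd t\wedge\dd x_1\wedge\dots\wedge\dd x_r$. For $\dd x$ this coefficient is a polynomial in $t$ with constant term $v_0$. For the right hand side it has degree at most $-1$ in $t$. So $\nu(u)\leq-1$.

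Applying this to $\dd\log u\wedge\bigwedge_{j\neq i}\dd\log x_j$ gives the first assertion. For the second, take a small affine neighbourhood of the centre on $Y$ of the valuation $-\nu$. Regular functions on it have $\nu\leq0$. The sections of $\cE^n(j)$ are regular multiples of $x_i^j\,\dd\log x_i\wedge\dd\log z_1\wedge\dots\wedge\dd\log z_r$, for a suitable $i$ and local parameters $z_1,\dots,z_r$ adapted to $D$.
\end{proof}

\section{The projective degrees of a birational polar map}

\subsection{A formal Fourier transform}

Since $f$ is homaloidal, $K=\C(x)=\C(\xi)$. The symbols of differential operators on $K$ will be written as polynomials in $v$, where $v_i$ is the symbol of $\partial/\partial\xi_i$. The symbol of $\sum u_i\,\partial/\partial x_i$ is then $g(u,v)$.

Let $X=(X_0,\dots,X_r)$ be new variables, $R=K[X,1/f(X)]$ and $\nabla_i=\hbar\,\partial/\partial X_i+\xi_i(X)$. A \emph{transform} is a $K[\hbar]$--linear map $R[\hbar]\to K[[\hbar]]$ which vanishes on the images of the commuting operators $\nabla_i-\xi_i$. The model is the asymptotic expansion of $\int uf^{1/\hbar}e^{-\xi\cdot X/\hbar}\,\dd X$.

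The $n$ elements $\xi_i(X)-\xi_i$ generate the maximal ideal $\mathfrak m\subset R$ of the point $X=x$. So the Koszul complex of the $\nabla_i-\xi_i$ resolves $K$ modulo $\hbar$. Modulo $\hbar^j$ it therefore resolves a free $K[\hbar]/(\hbar^j)$--module with basis $1$. It follows that there is a unique transform $\tr{\cdot}$ with $\tr1=1$, and that every transform is a multiple of it.

We have $\tr{\mathfrak m}\subset\hbar K[[\hbar]]$ and $\tr{\mathfrak m^j}\subset\hbar\tr{\mathfrak m^{j-2}}$. Hence, for $u\in\C[X,1/f]$,
\begin{equation}\label{expansion}
\tr u=u(x)+\sum_{i\geq1}\hbar^iB_i(u(x)),
\end{equation}
where $B_i$ is a differential operator on $K$ of order at most $2i$.

Let $\cD$ be the ring of series $\sum_{i\geq0}\hbar^iD_i$, with $D_i$ a differential operator on $K$ of order at most $i$. Taking the symbol of order $i$ of each $D_i$ gives a homomorphism $\cD\to K[v][[\hbar]]$, again called the symbol. Let $\tau$ be the substitution $\hbar\mapsto\hbar/(1+\hbar)$, that is, $\hbar^{-1}\mapsto\hbar^{-1}+1$.

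\begin{Lemma}\label{shift}
Let $\kappa\in K[[\hbar]]$ be a unit. There is $\Theta\in\cD$, with symbol $f(x)/f(x-\hbar v)$, such that
$$(\Theta\tau-1)^{r+1}\bigl(\tr a/\kappa\bigr)=0$$
for all $a\in\cO(U)[\hbar]$ of degree at most $r$ in $\hbar$.
\end{Lemma}

\begin{proof}
Let $\partial/\partial\xi_i$ act on $R$ through the coefficients. The operator $\hbar\,\partial/\partial\xi_i-X_i$ commutes with all the $\nabla_j-\xi_j$. So
$$u\mapsto\hbar\frac{\partial}{\partial\xi_i}\tr u-\Bigl\langle\Bigl(\hbar\frac{\partial}{\partial\xi_i}-X_i\Bigr)u\Bigr\rangle$$
is a transform. It equals $\lambda_i\tr\cdot$, where $\lambda_i=\tr{X_i}\equiv x_i$ modulo $\hbar$. For $u\in\C[X,1/f]$ this reads $\tr{X_iu}=(\lambda_i-\hbar\,\partial/\partial\xi_i)\tr u$. By iteration, $\tr{fu}=\mathsf F\tr u$ for some invertible $\mathsf F\in\cD$ with symbol $f(x-\hbar v)$.

Next, for $u\in R$ homogeneous in $X$, put $J(u)=(1+\hbar)^{\deg u}\,\tau\tr u$, and extend $K[\hbar]$--linearly. Applying $\tau$ to the relation $\tr{(\nabla_i-\xi_i)u}=0$ gives
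$$J\bigl(\hbar\,\partial u/\partial X_i+(1+\hbar)\xi_i(X)u-\xi_iu\bigr)=0.$$
This says that $u\mapsto J(u/f)$ is a transform. Hence $\tr{fu}=\mu\,\tau\tr u$ for $u$ of degree zero, where $\mu=\tr f\equiv f(x)$ modulo $\hbar$.

Thus $\mathsf F^{-1}\mu\tau$ fixes $\tr u$ for all $u\in\cO(U)$. Now $\hbar^{-r}\tr a$ is a polynomial of degree at most $r$ in $\hbar^{-1}$ with coefficients of this kind. The operator acts on it by the shift $\hbar^{-1}\mapsto\hbar^{-1}+1$, so $(\mathsf F^{-1}\mu\tau-1)^{r+1}$ kills it. Conjugating by $\hbar^{-r}\kappa$, we obtain the assertion with $\Theta=\kappa^{-1}\mathsf F^{-1}\mu(1+\hbar)^r\tau(\kappa)$.
\end{proof}

\subsection{Functions with a terminating expansion}

\begin{Proposition}\label{space}
There is a finite dimensional vector space $\cR$ of polynomials $a=\sum_{i=0}^r\hbar^ia_i$, with $a_i\in\cO(U)$, having the following properties.
\begin{itemize}
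\item[{\rm (i)}] $\cR$ contains $w/f$ for all $w\in\cA$, and $\dim\cR\geq A^r$.
\item[{\rm (ii)}] There is a unit $\kappa\in K[[\hbar]]$ such that $\tr a/\kappa$ is a polynomial of degree at most $2r+1$ in $\hbar$ for all $a\in\cR$.
\item[{\rm (iii)}] For all $a\in\cR$ and $v\in\Gamma$, one has $f^na_i\in S_{nd}$, and $a_i(x+tv)$ is a polynomial in $t$ of bounded degree.
\end{itemize}
\end{Proposition}

\begin{proof}
In this proof the coordinates on $\C^n$ are the $X_i$, and $\ell=\sum\xi_iX_i$ with the $\xi_i$ independent of them. Consider the complex on $Y$
$$\cK^p=\bigoplus_{j\geq n}\cE^p(j)\otimes\C[\xi]_{j-n}\otimes\C[\hbar,\sigma],\qquad \nabla=\hbar\,\dd+(\sigma\,\dd\log f-\dd\ell)\wedge.$$
Give $\cE^p(j)\hbar^c\sigma^{c'}$ the weight $j+c+c'-p$. Then $\nabla$ preserves weights, and each weight part $\cK_w$ has coherent terms.

On an affine open set, a class in $\HH^n(Y,\cK_r)$ is represented by a top degree form. Setting $\sigma=1$, write it as $\sum_{|\beta|+c\leq r}\hbar^c\xi^\beta u_{\beta c}\,\dd X$, and put
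\begin{equation}\label{local}
a=\sum\hbar^c\,\nabla_0^{\beta_0}\cdots\nabla_r^{\beta_r}u_{\beta c}.
\end{equation}
This expression vanishes on $\nabla$--exact forms. So $a$ depends neither on the representative nor on the open set. Taking the open set to be $U$ shows that $a\in\cO(U)[\hbar]$. Let $\cR$ be the space of all such $a$.

(iii) At the general point of a component of $V(f)$, the $u_{\beta c}$ have at most simple poles. So the $a_i$ have poles of order at most $n$. The second assertion follows from \eqref{local} and Lemma \ref{valuation}, since $f(x+tv)$ does not depend on $t$.

(i) The forms $(f_i/f)\,\dd X=\pm\,\dd\log f\wedge\bigwedge_{j\neq i}\dd X_j$ are logarithmic. So for $w\in\cA$ the form $\sigma^r(w/f)\,\dd X$ is a global section of $\cK^n_r$, and $w/f\in\cR$.

Let $\bar\cK=\cK/\hbar\cK$. By Lemma \ref{hodge}(i), $\cK$ and $\bar\cK$ have no hypercohomology in degrees greater than $n$. In particular $\HH^n(\cK_r)\to\HH^n(\bar\cK_r)$ is onto. Consider the $\p^n$--bundle
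$$W={\rm Proj}\,{\rm Sym}\bigl(\cO(H)\otimes\C[\xi]_1\oplus\cO\sigma\bigr)\longrightarrow Y.$$
Let $\cG$ be the Koszul complex on $W$ of the section $\sigma\,\dd\log f-\dd\ell$ of $\cE^1(0)\otimes\cO_W(1)$, with terms $\cG^p=\cE^p(n)\otimes\cO_W(p-n)$. For $w\geq0$ the derived direct image of $\cG(w)$ is $\bar\cK_w$. Hence $\HH^i(\cG(w))=0$ for $i>n$.

Over $U$ the section vanishes transversally along a copy of $U$, namely $\xi=\sigma\,\xi(X)$. Take $r$ general bilinear forms in $X$ and $\xi$. They are sections of $\cO_W(1)$ and cut this copy of $U$ in $A^r$ reduced points. Let $\cG'$ be the tensor product of $\cG(r)$ with their Koszul complex, placed in degrees $-r,\dots,0$. By the vanishing above, $\HH^n(\cG(r))\to\HH^n(\cG')$ is onto. The cohomology sheaves of $\cG'$ are supported at the $A^r$ points and over $D$. So the functions on these points form a direct summand of $\HH^n(\cG')$. A class in $\HH^n(\cK_r)$ maps to the values of $a_0$ at the points. Therefore $\dim\cR\geq A^r$.

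(ii) Over the field $K$, the form $\ell$ is a general linear form. On $Y_K$ consider the complex
$$\cK'^p=\bigoplus_{j\geq0}\cE^p(j)\otimes K[\hbar,\sigma],$$
with the same differential and weights. There is an obvious map $\cK\to\cK'$. The sheaves $\cZ^p[\hbar,\sigma]$ of Lemma \ref{hodge}(ii) form a subcomplex of $\cK'$, and its inclusion is a quasi--isomorphism. Indeed, filter each weight part by powers of $(\hbar,\sigma)$. On the graded pieces the differential is $-\dd\ell\wedge$. As $\dd\ell$ has no zeros, the only cohomology is the kernel at $j=0$.

By Lemma \ref{hodge}(ii), $\HH^n(\cK')$ is therefore a free $K[\hbar,\sigma]$--module on one generator $e$, of weight at least $-n$. A class of weight $r$ equals $P(\hbar,\sigma)e$ with $\deg P\leq r+n=2r+1$. Now restrict to $U$, set $\sigma=1$, and apply $\tr\cdot$ to the coefficient of $\dd X$. This is a $K[\hbar]$--linear map $\HH^n(\cK')\to K[[\hbar]]$, and it sends a class defining $a$ to $\tr a$. Let $\kappa$ be the image of $e$. Then $\tr a=P(\hbar,1)\kappa$, and $\kappa$ is a unit because $1\in\cR$.
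\end{proof}

\subsection{Differential equations}

Differential operators on $K$ act on $\cN=\Hom_\C(\cR,K)$. We regard $a_0,\dots,a_r$ as elements of $\cN$. They generate it, by the Wronskian criterion. Let $\cN_j$ be the $K$--span of their derivatives of order at most $j$. Then $\gr\cN$ is a graded $K[v]$--module with $r+1$ generators of degree zero, and $\dim_K\gr\cN=\dim\cR$.

\begin{Proposition}\label{symbols}
The module $\gr\cN$ is annihilated by all forms of degree greater than $nd$, and by a set of forms of bounded degree whose common zeros lie in $\Gamma\cap\Gamma^\perp$.
\end{Proposition}

\begin{proof}
The first assertion holds because the $f^na_i$ are forms of degree $nd$. For the second we may extend scalars to $\bar K$. If $u\in\Gamma$, the coefficient of $t^j$ in $a_i(x+tu)$ vanishes for some bounded $j$. This is a differential equation for $a_i$ with symbol $g(u,v)^j/j!$. These symbols cut out $\Gamma^\perp$. By Lemma \ref{few}, it remains to show that bounded powers of $\Phi_1,\dots,\Phi_{j_0}$ annihilate $\gr\cN$.

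Write $\tr a/\kappa=P=\sum_{i\leq2r+1}\hbar^iP_i$ with $P_i\in\cN$. Let $\cN'_j$ be the span of the derivatives of order at most $j-i$ of $P_i$, for all $i$. By \eqref{expansion}, the $P_i$ and the $a_i$ are obtained from each other by operators of bounded order. So $\cN_{j-c}\subset\cN'_j\subset\cN_{j+c}$ for a bounded $c$.

The space $\prod_j\hbar^j\cN'_j$ contains $P$ and is stable under $\cD$ and $\tau$. Its quotient by $\hbar$ is $\prod_j\hbar^j\gr'_j\cN$. On the quotient, $\cD$ acts through symbols and $\tau$ acts trivially. So Lemma \ref{shift} gives
\begin{equation}\label{key}
\Bigl(\sum_{j\geq1}\frac{(-\hbar)^j}{j!}\,\Phi_j\Bigr)^{r+1}\sum_{i\leq2r+1}\hbar^i\bar P_i=0,
\end{equation}
where the classes $\bar P_i\in\gr'_i\cN$ generate $\gr'\cN$.

Treat the $\Phi_j$ for a moment as indeterminates. The coefficients of \eqref{key} up to order $j_0(r+1)+2r+1$ present a finitely generated module over a polynomial ring, which depends only on $r$. Its fibre is zero at every point where one of $\Phi_1,\dots,\Phi_{j_0}$ is non--zero. By the Nullstellensatz, bounded powers of these elements annihilate it. Hence they annihilate $\gr'\cN$.

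Finally, suppose that the symbol of an operator $\theta$ of order $e$ annihilates $\gr'\cN$. Then $\theta\cN'_j\subset\cN'_{j+e-1}$, so $\theta^{2c+1}\cN_j\subset\cN_{j+(2c+1)e-1}$. Thus the symbol of $\theta^{2c+1}$ annihilates $\gr\cN$.
\end{proof}

\begin{Theorem}\label{degrees}
For every reduced homaloidal form of degree $d$ on $\p^r$ one has $A^r\leq Cd^m$. In particular all projective degrees of $\phi_f$, among them the degree $d_{r-1}$ of its inverse, are at most $Cd^m$.
\end{Theorem}

\begin{proof}
By Proposition \ref{symbols} and Corollary \ref{dimm}, the annihilator of $\gr\cN$ contains a regular sequence made of $n-m$ forms of bounded degree and $m$ forms of degree $nd+1$. Hence $A^r\leq\dim\cR\leq Cd^m$.
\end{proof}

The exponent cannot be lowered. The hypersurfaces of Proposition \ref{examples} are singular in codimension $m+1$, so they have $d_m=(d-1)^m$. Since $\dim\cA\leq A^r+r$, Lemma \ref{tangent} already shows that $\dim\cH_{r,d}$ has order $d^m$.

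\section{Homaloidal hypersurfaces with many deformations}

\subsection{Counting forms along a fibration}

By a \emph{fibration} we mean a dominant rational map $\p^r\map B$ with $\dim B=m$ and irreducible general fibre. Let $F_x$ be the closure of the fibre through a general point $x$. The coefficients of the Chow form of $F_x$ can be written as coprime forms $G_j(x)$ of a common degree $\gamma$, the \emph{degree} of the fibration. We take $B$ to be the image of $(G_0:G_1:\cdots)$.

Let $\Lambda\subset\p^r$ be a general $(m-1)$--plane. Evaluating the Chow form at $\Lambda$ gives a linear combination $G$ of the $G_j$. As a polynomial in $(x,\Lambda)$ the Chow form is irreducible. Hence $G$ is the reduced equation of the hypersurface swept out by the fibres through general points of $\Lambda$.

\begin{Lemma}\label{rank}
Let $T\subset S_d$ be a subspace whose restriction to a general fibre has bounded dimension $\rho$.
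\begin{itemize}
\item[{\rm (i)}] If $\dim T\geq d^m/m!$ and $d$ is large, then $T$ contains a non--zero multiple of $G^k$ with $k\geq d/C$. In particular $\gamma$ is bounded.
\item[{\rm (ii)}] If $\gamma$ is bounded, then $\dim T\leq\dfrac{\rho}{\gamma}\,\dfrac{d^m}{m!}+O(d^{m-1})$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $T_k\subset T$ consist of the multiples $w=w'G^k$, and let $p\in\Lambda$ be general. Choose $w_1,\dots,w_\rho\in T$ restricting to a basis on the general fibre, hence on $F_p$. Then $w'G_0^k=(G_0/G)^kw$ is a combination of the $w_i$ with coefficients in $\C(B)$. The coefficients have no pole along $V(G)$, since the $w_i$ are independent on $F_p$. So $w'|_{F_p}$ lies in the $\rho$--dimensional space $G_0^{-k}\,T|_{F_p}$. It is therefore zero or has multiplicity less than $\rho$ at $p$.

Consequently, if all derivatives of $w'$ of order less than $\rho$ vanish on $\Lambda$, then $w\in T_{k+1}$. This gives $\dim T_k/T_{k+1}\leq Cd^{m-1}$, and (i) follows.

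For (ii), choose $r-m$ affine coordinates as local parameters on $F_p$. Consider the Taylor coefficients of $w'|_{F_p}$ at $p$ of order less than $\rho$. They are linear combinations of the derivatives of $w'$, with coefficients that are fixed rational functions of $p\in\Lambda$ of bounded degree. As $w$ varies, the vectors of Taylor coefficients span a space of dimension at most $\rho$ over $\C(\Lambda)$. So $\rho$ of the entries determine the others. Clearing denominators, we get
$$\dim T_k/T_{k+1}\leq\rho\binom{d-k\gamma+C+m-1}{m-1}.$$
Now sum over $0\leq k\leq d/\gamma$.
\end{proof}

\subsection{A fibration by cones}

For the rest of this section we assume that $d$ is large and $\dim\cA\geq d^m/m!$.

\begin{Proposition}\label{fibration}
There is a fibration of bounded degree, determined by $f$, with the following properties for general $x$.
\begin{itemize}
\item[{\rm (i)}] The $m$--dimensional space $L_x=(T_x\hat F_x)^\perp$ is contained in $\Gamma_x\cap\Gamma_x^\perp$.
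\item[{\rm (ii)}] $G$ has no zeros on $F_x\cap U$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $\cA_x(t)\subset\cA$ consist of the forms of multiplicity at least $t$ at $x$. Let $Z_x(t)$ be their common zero locus, and $T_x(t)\subset\C^n$ the span of the tangent cone at $x$ of $\hat Z_x(t)$.

By Proposition \ref{space}(i), $\gr\Hom(\cA,K)$ is a cyclic quotient of $\gr\cN$. At a general point $x$ it specializes to a ring $\C[v]/\mathfrak a_x$ of dimension $\dim\cA$. The part of degree $t$ of $\mathfrak a_x$ consists of the symbols of the operators of order $t$ that kill $\cA_x(t)$ at $x$. In particular $g(u,v)^t\in\mathfrak a_x$ for every $u$ in the tangent cone of $\hat Z_x(t)$. If these forms cut $\Gamma_x\cap\Gamma_x^\perp$ in dimension less than $m$, then Proposition \ref{symbols} and B\'ezout's theorem give $\dim\cA\leq Ctd^{m-1}$. So there is $\varepsilon=\varepsilon(r)>0$ such that
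\begin{equation}\label{large}
\dim\bigl(T_x(t)^\perp\cap\Gamma_x\cap\Gamma_x^\perp\bigr)\geq m\qquad\text{for }1\leq t\leq\varepsilon d.
\end{equation}
In this range $Z_x(t)$ has codimension at least $m$ at $x$.

Take $t=\lfloor\varepsilon d/n\rfloor$. For some $1\leq i\leq r$, the sets $Z_x(it)\subset Z_x(it+t)$ have the same dimension at $x$. So they have a common component $F$ through $x$, of codimension $c\geq m$.

Every element of $\cA_x(it+t)$ has multiplicity at least $t$ along $F$, by the argument of \cite[Section 2]{EKL}. Indeed, extend it to a family $w_x(z)\in\cA_x(it+t)$. The derivatives of order at most $t$ with respect to $x$ lie in $\cA_x(it)$. Hence they vanish on the component of $\{(x,z):z\in Z_x(it)\}$ swept out by $F$. This component contains the diagonal, so it dominates the $z$--factor, and multiplicities along it can be computed with $x$--derivatives alone.

Intersect $c$ general members of $\cA_x(it+t)$. As $|A|$ is free, the refined B\'ezout theorem \cite[Chapter 12]{Fu} and Theorem \ref{degrees} give
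$$t^c\deg_AF\leq A^r\leq Cd^m.$$
Hence $c=m$, and $\deg_AF<t_0$ for a bounded $t_0$.

By \eqref{multdeg}, $F\subset Z_{x'}(t_0)$ for general $x'\in F$. By \eqref{large}, $T_{x'}(t_0)$ has codimension at least $m$, so it equals $T_{x'}\hat F$. Thus the varieties $F$ are the leaves of the distribution $x\mapsto T_x(t_0)$. They are the fibres of a fibration, and (i) follows from \eqref{large}.

The restriction of $\cA$ to $F$ has dimension at most $\deg_AF+r$. By Lemma \ref{rank}(i), the fibration has bounded degree, and some non--zero $w\in\cA$ is divisible by $G^{t_0}$. As $w$ does not vanish on the general fibre, \eqref{multdeg} gives (ii).
\end{proof}

On a general fibre $F$ the forms $G_j$ are proportional. So $F\cap V(G)$ is the set of base points of the fibration on $F$, and $F\setminus V(G)\supset F\cap U$ is smooth.

\begin{Theorem}\label{cones}
For general $x$ one has $\dim\Gamma_x=m$. The space $L=L_x$ is constant along the general fibre $F$. The fibre is a cone with vertex $\p(L)$ over a variety $\bar F\subset\p(\C^n/L)$ of dimension $r-2m\in\{1,2\}$, and the restrictions of $f$ and $G$ descend to $\bar F$. The spaces $L$ form a congruence on $B$ of degree $O(d)$.
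\end{Theorem}

\begin{proof}
The variety $M=\hat F\cap\{f=1\}$ is smooth, with $T_xM=L_x^\perp\cap x^\perp$ at a general point. The form $g$ is non--degenerate on $T_xM/L_x$, which has dimension $r-2m$. By Proposition \ref{fibration}(i), $\Gamma_x$ consists of null vectors of $T_xM$ and contains $L_x$. For odd $r$ this gives $\Gamma_x=L_x$. For even $r$ the null vectors form two subspaces of dimension $m+1$, and by Lemma \ref{thimble} neither lies in $\Gamma_x$. So $\dim\Gamma_x=m$ in both cases.

Hence $\Gamma_x$ contains only finitely many $m$--dimensional subspaces. As in the proof of Lemma \ref{thimble}, it follows that $L$ is constant along $x+L_x$. So $x+L_x\subset M$.

Let $v$ be a local section of $L$ on $M$, and let $y,y'$ be tangent vectors. Differentiating $v\cdot\xi=0$ and $v\cdot\partial_{y'}\xi=0$ gives
$$\partial_yv\in x^\perp,\qquad g(\partial_yv,y')=g(\partial_{y'}v,y).$$
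For $y'\in L$ we have $\partial_{y'}v\in L$, so the right hand side of the last identity vanishes. Therefore $\partial_yv\in T_xM$. This has two consequences. First, the differential of $x\mapsto x+tv(x)$ preserves $T_xM$, so the tangent space of $M$ is constant along $x+L_x$. Second, $y\mapsto\partial_yv$ induces a self--adjoint endomorphism $\alpha_v$ of $T_xM/L_x$, which depends linearly on $v(x)\in L_x$. We show that $\alpha_v=0$.

Suppose that $\alpha_v$ has a non--zero eigenvalue. Rescale $v$ and alter it by a section vanishing at $x$. We may then assume that $y+\partial_yv=0$ at $x$, for some $y\in T_xM\setminus L_x$. The map $x'\mapsto(x'+v(x'),\xi(x'))$ takes values in the conormal bundle of the smooth variety $M$. Its derivative along $y$ is $(0,\partial_y\xi)$, which is vertical. So $\partial_y\xi=g(y,\cdot)$ vanishes on $T_xM$. This forces $y\in L_x$, a contradiction.

Hence all the $\alpha_v$ are nilpotent, which settles the odd case. Let $r$ be even and suppose that they are not all zero. Then they are multiples of $g(u,\cdot)u$ for a single null vector $u$. Put $E=L+\C u$. The map $x\mapsto L_x$ on $M$ has rank one, and its fibres are tangent to $E$. On the other hand $E$ is spanned by $L$ and its first derivative along the image curve, so $E$ is constant on these fibres. They are therefore open subsets of affine spaces parallel to $E$. Thus $E\subset\Gamma_x$, which contradicts $\dim\Gamma_x=m$.

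So $L$ is constant, and $F$ is a cone with vertex $\p(L)$. The form $f$ is constant on $x+L$, and so is $G$, which has no zeros there.

The image $\phi_f(F)$ lies in the space of hyperplanes containing $\p(L)$. Both have dimension $r-m$, so the image is dense. Since $\phi_f$ is birational, the spaces $L$ form a congruence. Finally, $L_x$ is the image under $g_x^{-1}$ of the conormal space of a fibration of bounded degree. So its Pl\"ucker coordinates have degree $O(d)$ in $x$, and the congruence has degree $O(d)$.
\end{proof}

\subsection{The restriction to a fibre}

\begin{Lemma}\label{fibre}
Consider an irreducible family of forms $f$ as above, all having the same fibration and the same congruence. Their restrictions to a general fibre depend on at most $2$ parameters if $r$ is odd, and on at most $6$ if $r$ is even.
\end{Lemma}

\begin{proof}
Let $k=r-2m$ and $W=\bar F\setminus V(G)$, a smooth affine variety. Let $\Delta$ be the divisor of $f$ on $W$. It is reduced, because $f$ is reduced and $F$ is general. It determines $f|_F$ up to a scalar and finitely many choices of multiplicities at the boundary. So we must show that $\Delta$ depends on at most $1$, respectively $5$, parameters.

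Consider the pairs $(\bar x,[\ell])$ where $\ell$ is a linear form on $\C^n/L$ and $\bar x\in W\setminus\Delta$ is a critical point of $f/\ell^d$. They form an irreducible variety of dimension $r-m$. The birational map $\phi_f|_F$ factors through it. Hence for general $\ell$ there is exactly one critical point. Applying Lemma \ref{euler} to $f$ and to $G$ and subtracting, we get
$$(-1)^{k-1}\chi(\Delta\setminus V(\ell))\leq1 .$$
If $k=1$, then $\Delta$ has at most one point and we are done.

Let $k=2$. If $\bar F$ is a plane, then $f|_{\bar F}$ is homaloidal and its support contains $V(G)$. By Dolgachev's theorem $\deg\Delta\leq2$, which gives the bound.

Suppose that $\bar F$ is not a plane. Let the components $\Delta_i$ have geometric genus $g_i$ and $\pi_i\geq1$ places at infinity, and let $\Delta$ have $\beta_p$ branches at $p$. The inequality reads
\begin{equation}\label{curves}
\sum_i(\deg\Delta_i+2g_i+\pi_i-2)+\sum_{p\in\Delta}(\beta_p-1)\leq1 ,
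\end{equation}
and all its terms are non--negative. So all components are lines with one place at infinity, with at most one exception. The exception is a line with two places or a conic with one.

Lines on $\bar F$ move in at most two one--parameter rulings. Conics move in at most three parameters, since three general points span a plane which does not contain $\bar F$.

Suppose that a non--exceptional component moves in a ruling. Then the general line of this ruling has one point outside $W$. This line must meet $\Delta$. Otherwise $f$ would be a $d$--th power on the linear space over it, and we would have $\dim\Gamma_x>m$. So some component $\Delta_0$ meets the general line of the ruling. The associated $\p^1$--bundle maps birationally to $\bar F$, and isomorphically over the smooth open set $W$. Hence $\Delta_0$ dominates the base of the ruling. Each line of the ruling therefore either meets $\Delta_0$ in $W$, or is the image of a place at infinity of $\Delta_0$. By \eqref{curves}, at most two components of $\Delta$ belong to this ruling, and at most one if $\Delta$ contains a conic.

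The number of parameters is thus at most $2+2+1$ if there is no conic, and at most $1+1+3$ if there is one.
\end{proof}

\section{The components of maximal dimension}

One more count is needed, to dispose of families of line pairs.

\begin{Lemma}\label{pairs}
The symmetric $3\times3$ matrices of rank two, whose entries are polynomials of degree at most $d$ in $m$ variables, depend on at most $3d^m/m!+O(d^{m-1})$ parameters.
\end{Lemma}

\begin{proof}
Let $m=1$ and homogenize. The saturated image of the matrix in $\cO_{\p^1}^3$ has a basis $\lambda_1,\lambda_2$, of degrees $a\leq c$. The matrix is $q_1\lambda_1^2+q_2\lambda_1\lambda_2+q_3\lambda_2^2$, where the $q_i$ have degrees $d-2a$, $d-a-c$, $d-2c$. If $2c\leq d$, these data depend on $3d+9$ parameters. Otherwise $q_3=0$, and the matrix is a symmetric product of two vectors of degrees $a$ and $d-a$. These depend on $3d+6$ parameters.

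For arbitrary $m$, let $T$ be the tangent space to a family at a general point. Its restriction to a general line has dimension at most $3d+9$. Filter $T$ by the successive vanishing of the six entries. The quotients $T_i$ are spaces of polynomials of degree at most $d$. Their restrictions to the line have dimensions $k_i+1\leq d+1$, with $\sum(k_i+1)\leq3d+9$. The multiplicities of $T_i$ at a general point form an interval, and each of them occurs on a general line through the point. So they are at most $k_i$. By convexity,
$$\dim T_i\leq N_{k_i}\leq (k_i+1)N_d/(d+1).$$
Now sum over $i$.
\end{proof}

\begin{Theorem}\label{main}
For every $r\geq3$ there is $d_0(r)$ such that, for $d\geq d_0(r)$, the dimension of $\cH_{r,d}$ is given by \eqref{formula}. The components of its closure having this dimension are:
\begin{itemize}
\item[{\rm (i)}] $\cM$ alone, if $r$ is odd;
\item[{\rm (ii)}] $\cM_0$ alone, if $r\geq6$ is even;
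\item[{\rm (iii)}] the $\lfloor d/2\rfloor$ distinct varieties $\cM_k$, $0\leq k\leq d/2-1$, if $r=4$.
\end{itemize}
The general member of each of them is an irreducible hypersurface.
\end{Theorem}

\begin{proof}
By Proposition \ref{examples} and \eqref{psi}, the listed varieties have dimension \eqref{formula}. They are distinct, since a general form \eqref{even} determines $k$.

Let $\cF$ be an irreducible family of reduced homaloidal forms, stable under scaling, whose image in $\p(S_d)$ has at least this dimension. We show that the image is dense in one of the listed varieties. This suffices. Indeed, a family of non--reduced homaloidal forms maps with finite fibres to a family of reduced ones of lower degree, and the right hand side of \eqref{formula} increases strictly with $d$.

By Lemma \ref{tangent}, the results of the previous section apply to a general $f\in\cF$. The fibration and the congruence are determined by $f$, so they vary algebraically on a dense open subset of $\cF$. The fibration has bounded degree $\gamma$ and so depends on a bounded number of parameters. By Lemma \ref{congr}, the congruence depends on $O(d^{m-1})$ parameters. Fix both, and apply Lemmas \ref{fibre} and \ref{rank}(ii) to a general tangent space of the resulting subfamily. We obtain
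$$\dim\cF\leq\frac{\rho}{\gamma}\,\frac{d^m}{m!}+O(d^{m-1}),$$
with $\rho=2$ for odd $r$ and $\rho=6$ for even $r$. The leading terms in \eqref{formula} are $2d^m/m!$ and $4d^m/m!$. Hence $\gamma=1$.

So the fibration is a linear projection $y=(y_0:\cdots:y_m)$. Fix its centre $\Sigma=\{y=0\}$, and complete $y$ to coordinates $(y,u)$. Since $G$ is constant along $L$, the congruence consists of subspaces of $\Sigma$. Let $l\geq1$ be its degree. The variety $\bar F$ is a line or a plane, and $V(G)$ is its hyperplane at infinity.

Suppose that $r$ is odd. By the proof of Lemma \ref{fibre}, $f$ has degree one in $u$. So $f=p(y)\mu+h(y)$, where $\mu=\sum\mu_i(y)u_i$ has coprime coefficients of degree $l\leq d-1$ and $L=\ker\mu$. For a given congruence, $f$ depends on at most
\begin{equation}\label{countodd}
N_d+N_{d-1-l}
\end{equation}
parameters.

Suppose that $r$ is even. By Dolgachev's theorem $f$ has degree two in $u$, and $\Delta$ is a pair of crossing lines or a parabola. For a given congruence, $f$ is determined by its values for $u$ in a general two--dimensional subspace of $\Sigma$. In the case of line pairs these values define a matrix as in Lemma \ref{pairs}. Then $\dim\cF\leq3d^m/m!+O(d^{m-1})$, which is too small.

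So $\Delta$ is a parabola. Let $\cS\subset\Sigma^*\otimes\cO_{\p^m}$ be the saturated subsheaf of rank two of linear forms vanishing on $L$. Then
$$f=q(y)\lambda^2+\mu+h(y),\qquad\lambda\in H^0(\cS(k)),\quad\mu\in H^0(\cS(d-1)),\quad 2k\leq d-2 .$$
The sections $\lambda$ and $\mu$ are independent, so $l\leq2d$. Evaluation on a general vector of $\Sigma$ is a map $\cS\to\cO$ which is onto outside codimension two. Its kernel is $\cO(-l)$, so $h^0(\cS(j))\leq N_j+N_{j-l}$. For a given congruence, $f$ therefore depends on at most
\begin{equation}\label{counteven}
N_d+N_{d-1}+N_{d-1-l}+\psi(k)
\end{equation}
parameters, and $\psi(k)\leq N_{d-2}$ by \eqref{psi}.

We claim that $l=1$ in both cases. For $m=1$ this is the defining property of a congruence. Let $m\geq2$ and $2\leq l\leq2d$. By convexity,
$$N_{d-2}-N_{d-1-l}\geq\frac{l-1}{2d}\,N_{d-2}\geq\frac{l\,d^{m-1}}{C}.$$
By Lemma \ref{congr}, the centre and the congruence contribute at most $Cl^{m-1}=O(l\,d^{m-2})$ parameters. For large $d$ this does not make up for the loss in \eqref{countodd} or \eqref{counteven}. The claim follows.

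Thus the congruence is a linear embedding of $\p^m$ in the Grassmannian. For odd $r$ we get $\mu=Q$ in suitable coordinates, so $f$ has the form \eqref{odd}. For even $r$, the sheaf $\cS$ defines a linear family of lines covering $\p(\Sigma^*)=\p^{m+1}$. Such a family consists of the lines through a point. Hence $\cS=\cO z\oplus\cO(-1)Q$ in suitable coordinates, and $f$ has the form \eqref{even}. Proposition \ref{examples} and \eqref{psi} complete the proof.
\end{proof}

\begin{Remark}\label{small}
Formula \eqref{formula} does not hold in all degrees. Let $r=5$ and $d=3$. Consider the cubics $\sum\mu_i(y)u_i+h(y)$, where $(\mu_0:\mu_1:\mu_2)$ is a quadratic Cremona transformation of the plane. The argument of Proposition \ref{examples} shows that they are homaloidal. Their projective transforms form a family of dimension $9+15+10-1=33$, whereas \eqref{formula} gives $29$.
\end{Remark}

\begin{Remark}
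It is suggested in \cite{CRS} that homaloidal forms outnumber forms with vanishing Hessian. Measured by dimension, the opposite holds for $r\geq4$ and large $d$, even if cones are discarded. Indeed, the forms
$$f=P(x_0x_3^2+x_1x_3x_4+x_2x_4^2,\ x_3,\dots,x_r)$$
of Gordan--Noether type satisfy $f_0f_2=f_1^2$ and are in general not cones. The number of their parameters has order $d^{r-2}$, and $r-2>m$.
\end{Remark}

\end{document}
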